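\documentclass[a4paper,11pt]{article}

\usepackage[hmargin=0.875in,vmargin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage{mathtools,amsthm,amssymb,enumitem}
\usepackage[unicode,hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}

\setlist[enumerate]{label=\upshape{(\arabic*)},noitemsep,topsep=\smallskipamount,leftmargin=*}
\newlist{enumalph}{enumerate}{1}
\setlist[enumalph]{label=\upshape{(\alph*)},noitemsep,topsep=\smallskipamount,leftmargin=*}

\newcommand{\calC}{\mathcal{C}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\size}[1]{{\lvert #1\rvert}}
\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\pw}{pw}
\DeclareMathOperator{\polylog}{polylog}
\let\leq\leqslant
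\let\geq\geqslant

\title{Nearly Tight Obstructions to Small Pathwidth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We identify the subgraphs that are responsible for the pathwidth of a graph, up to a factor polylogarithmic in its treewidth.
A $(w,h)$-tree consists of $h$ levels of well-linked sets of size $2w+1$, joined by single edges in the pattern of a tree, and it has pathwidth at least $wh$.
We prove that every graph with treewidth less than $t$ and pathwidth $p\geq 2$ contains a $(w,h)$-tree with $wh=\Omega(p/\log^5t)$.
A factor of $\log t$ must be lost.
The best previous result of this kind, due to Groenland, Joret, Nadara, and Walczak, uses binary trees and loses a factor of $t$.

As a consequence, structure theorems for treewidth carry over to pathwidth with a polylogarithmic loss.
In particular, every graph has a subgraph of maximum degree at most $3$ and pathwidth $p/\polylog t$, where earlier results gave about $\sqrt p$ in the worst case.
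This is the pathwidth analog of the degree-$3$ treewidth sparsifiers of Chekuri and Chuzhoy.
If the graph excludes a fixed minor, the subgraph can also be taken planar.
\end{abstract}

\section{Introduction}

A graph can have large pathwidth for two different reasons.
It may be highly connected somewhere, like a clique or a grid, and then its treewidth is already large.
Or it may branch many times over, like a complete binary tree.
This paper determines, up to a polylogarithmic factor, how the two reasons add up.

Robertson and Seymour~\cite{RS83} proved that excluding a forest $F$ as a minor bounds the pathwidth, and Bienstock, Robertson, Seymour, and Thomas~\cite{BRST91} found the optimal bound $\size{V(F)}-2$.
For a complete binary tree, this is exponential in the height, and cliques show that it has to be.
Kawarabayashi and Rossman~\cite{KR22} conjectured that the dependence becomes polynomial once treewidth is taken into account.
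Groenland, Joret, Nadara, and Walczak~\cite{GJNW23} confirmed this: if a graph has treewidth less than $t$ and no subdivision of a complete binary tree of height $h+1$, then its pathwidth is at most $th+1$.

That bound is optimal up to a constant factor, but it does not tell us what the pathwidth is.
Knowing the treewidth $t$ and the height $h$ of the tallest binary tree only places the pathwidth between about $t+h$ and $th$, and both extremes occur.
So the better of the two obstructions may certify only the square root of the pathwidth.
We replace them by one family of obstructions in which connectivity and branching reinforce each other.

A set $X$ of vertices is \emph{well-linked} if any two disjoint subsets of $X$ of the same size $j$ are joined by $j$ disjoint paths.
For positive integers $w$ and $h$, we define \emph{$(w,h)$-trees} by induction on $h$.
A $(w,1)$-tree is a connected graph with a well-linked set of $2w+1$ vertices, called \emph{terminals}.
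For $h\geq 2$, a $(w,h)$-tree is obtained from the disjoint union of a $(w,1)$-tree (the \emph{core}) and $2w+1$ many $(w,h-1)$-trees (the \emph{branches}) by adding one edge from each terminal of the core to some vertex of its own branch.
Every $(w,h)$-tree has pathwidth at least $wh$ (see Lemma~\ref{lem:lower}).
Our main result is an approximate converse.

\begin{theorem}
\label{thm1}
Every graph with treewidth less than\/ $t$ and pathwidth\/ $p\geq 2$ has a subgraph that is a\/ $(w,h)$-tree with\/ $wh=\Omega(p/\log^5t)$.
\end{theorem}

The loss does not depend on the number of vertices, and since we can take $t\leq p+1$, it is also polylogarithmic in $p$.
It cannot be made smaller than $\log t$ (see Section~\ref{sec:tight}).
The $(w,h)$-tree in the theorem has $w<2t$ and contains a subdivided complete binary tree of height $h-1$, so the bound of~\cite{GJNW23} follows up to the polylogarithmic factor.

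The edges from a core to its branches are bridges.
Thus every graph has a subgraph with nearly the same pathwidth whose pathwidth is explained by its blocks and the way they are arranged.
This lets us apply theorems about treewidth to one core at a time.
A graph is \emph{subcubic} if its maximum degree is at most $3$.

\begin{theorem}
\label{thm2}
Let\/ $G$ be a graph with treewidth less than\/ $t$ and pathwidth\/ $p\geq 2$.
Let\/ $\calC$ be a class of subcubic graphs, and let\/ $\alpha\geq 1$.
Suppose that every subgraph of\/ $G$ of treewidth\/ $k\geq 1$ has a subgraph in\/ $\calC$ of treewidth at least\/ $k/\alpha$.
Then\/ $G$ has a subcubic subgraph\/ $H$ of pathwidth\/ $\Omega(p/(\alpha\log^7t))$ such that every\/ $2$-connected subgraph of\/ $H$ is contained in a member of\/ $\calC$.
\end{theorem}

Three known results supply values of $\alpha$.
A graph of treewidth $k$ has a subcubic subgraph of treewidth $k/\polylog k$, by a theorem of Chekuri and Chuzhoy~\cite{CC15}.
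It has a grid minor of side $\Omega(k)$ if it excludes a fixed minor~\cite{DH08}, and one of side $k^{1/9}/\polylog k$ in general~\cite{CT21}.
A grid minor of side $g$ yields a wall, which is a planar subcubic subgraph of treewidth $\Omega(g)$.
Since a graph with planar blocks is planar, we obtain the following.

\begin{corollary}
\label{cor}
Every graph\/ $G$ with treewidth less than\/ $t$ and pathwidth\/ $p\geq 2$ has
\begin{enumerate}
\item\label{item:cor-cubic} a subcubic subgraph of pathwidth\/ $p/\polylog t$;
\item a planar subcubic subgraph of pathwidth\/ $\Omega(p/\log^7t)$, if\/ $G$ excludes a fixed minor;
\item\label{item:cor-planar} a planar subcubic subgraph of pathwidth\/ $p^{1/9}/\polylog p$.
\end{enumerate}
\end{corollary}

For comparison, combining~\cite{GJNW23} with~\cite{CC15} gives only $\sqrt p/\polylog p$ in~\ref{item:cor-cubic}.
The exponent in~\ref{item:cor-planar} is exactly that of the Grid Minor Theorem and improves along with it; for instance, the recent preprint~\cite{Hajiaghayi26} would turn $1/9$ into $1/6$.

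We mention some other related work.
Pathwidth has an exact dual notion, the blockages of~\cite{BRST91}, but a blockage orients all separations of small order and does not describe a subgraph.
R\"acke~\cite{Racke02} showed that the edge cuts of an $n$-vertex graph are approximated by a weighted tree within a factor of $\polylog n$, a result similar in spirit to ours.
On the algorithmic side, pathwidth can be approximated within $O(t\sqrt{\log t})$~\cite{GJNW23} and within $O(\log n)$~\cite{Anand26}, the latter improving on~\cite{BKS24}.
Our results are structural, and their proofs do not give a polynomial-time algorithm.

To prove Theorem~\ref{thm1}, we find one level of the tree at a time.
Comparing separators of geometrically growing sizes, we first locate a scale $r$ at which about $r$ disjoint subgraphs of almost full pathwidth are highly connected to each other.
The difficulty is that the connecting paths may run through these same subgraphs, so that they cannot serve as branches.
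Our main tool (Lemma~\ref{lem:reroute}) reroutes an entire system of disjoint paths around a part of such a subgraph, losing no path and only $O(r\log^2r)$ in pathwidth.
It rests on the observation that if no rerouting exists, then the dual solution of a minimum-cost flow problem is itself a good path decomposition.
The cut-matching game~\cite{KRV09,KKOV07} shows that only $O(\log r)$ systems of paths are needed.

\section{Preliminaries and Tools}

\subsection{Basic Definitions}

All graphs are finite and simple, and logarithms are binary.
For $X\subseteq V(G)$, we let $N(X)$ be the set of vertices outside $X$ with a neighbor in $X$.
We often identify a component with its vertex set.
It is convenient to work with bag sizes, so we set $s(G)=\pw(G)+1$ and $s(X)=s(G[X])$, with $s(\emptyset)=0$.
We use the following standard fact: if $\tw(G)<t$ and $W\subseteq V(G)$, then there is a set $S$ of size at most $t$ such that no component of $G-S$ contains more than half of $W$.

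When $\size{A}=\size{B}$, a \emph{linkage from $A$ to $B$} is a set of $\size{A}$ disjoint paths, each directed from a vertex of $A$ to a vertex of $B$.
One-vertex paths are allowed.
The \emph{segments} of a linkage in a set $C$ are the maximal subpaths of its paths that lie in $C$.
If $C\cap A=\emptyset$, then there are at most $\size{N(C)}$ of them.
They form a linkage in $G[C]$ from their first vertices to their last vertices.
Replacing them by any other linkage in $G[C]$ between the same two sets produces a linkage from $A$ to $B$ and possibly some cycles, which we discard.
We call this operation \emph{substitution}.

The next observation is essentially \cite[Lemma~2.3]{GJNW23}.

\begin{lemma}
\label{lem:combine}
Suppose that\/ $G[S]$ has a path decomposition with bags of size at most\/ $k$ such that the neighborhood of each component of\/ $G-S$ is contained in a bag.
Then\/ $s(G)\leq k+s(G-S)$.
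\end{lemma}

\begin{proof}
For each component of $G-S$, take an optimal path decomposition of it, add a bag containing its neighborhood to all its bags, and insert the result next to that bag.
\end{proof}

\subsection{Properties of \texorpdfstring{$(w,h)$}{(w,h)}-Trees}

\begin{lemma}
\label{lem:lower}
Let\/ $K$ be a connected graph with a well-linked set\/ $X=\{x_1,\ldots,x_{2w+1}\}$.
\begin{enumerate}
\item\label{item:lower-core} We have\/ $\pw(K)\geq w$. If\/ $\tw(K)<t$, then\/ $w<2t$.
\item\label{item:lower-step} Let\/ $G$ be obtained from the disjoint union of\/ $K$ and connected graphs\/ $H_1,\ldots,H_{2w+1}$ of pathwidth at least\/ $p$ by adding an edge from\/ $x_i$ to\/ $H_i$ for each\/ $i$.
Then\/ $\pw(G)\geq p+w$.
\end{enumerate}
In particular, every\/ $(w,h)$-tree has pathwidth at least\/ $wh$.
\end{lemma}

\begin{proof}
For~\ref{item:lower-core}, consider a path decomposition of $K$ in which each bag has at most one new vertex, and assume that $x_1,\ldots,x_{2w+1}$ first appear in this order.
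Let $B$ be the first bag containing $x_{w+1}$.
Each of $w$ disjoint paths from $\{x_1,\ldots,x_w\}$ to $\{x_{w+2},\ldots,x_{2w+1}\}$ meets the intersection of $B$ with the preceding bag, so $\size{B}\geq w+1$.
If $\tw(K)<t$, take a set $S$ of size at most $t$ such that no component of $K-S$ contains more than half of $X$.
Then $X$ splits into two parts of size at least $\size{X}/3$ that are separated by $S$, and so $(2w+1)/3\leq t$.

For~\ref{item:lower-step}, every path decomposition of $G$ has, for each $i$, a bag $B_i$ with at least $p+1$ vertices of $H_i$.
Assume that $B_1,\ldots,B_{2w+1}$ occur in this order.
Take $w$ disjoint paths in $K$ from $\{x_1,\ldots,x_w\}$ to $\{x_{w+2},\ldots,x_{2w+1}\}$, and extend each end $x_i$ through $H_i$ to a vertex of $B_i$.
The extended paths are disjoint, avoid $H_{w+1}$, and meet $B_{w+1}$.
Hence $\size{B_{w+1}}\geq p+1+w$.
\end{proof}

Every $(w,h)$-tree also contains a subdivision of a complete binary tree of height $h-1$, by the argument of \cite[Lemma~2.2]{GJNW23}.
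Namely, one shows by induction that such a subdivision can be found together with an otherwise disjoint path from any given vertex $v$ to its root: join $v$ by a minimal tree to two branches not containing $v$, and continue in these two branches.

\subsection{Linked Sets and Free Sets}

A set $W\subseteq V(G)$ is \emph{$r$-linked} if for every set $S$ of size at most $r$, some component of $G-S$ contains more than half of $W$.
We denote this component by $\beta(S)$.
A graph with an $r$-linked set has treewidth at least $r$.

Fix an $r$-linked set $W$.
A set $Y$ is \emph{free} if $\size{Y\setminus\beta(S)}\leq\size{S}$ whenever $\size{S}\leq r$, and a set $S$ for which equality holds is \emph{tight} for $Y$.
Subsets of free sets are free.
The next lemma is a version of the tangle matroid of Robertson and Seymour~\cite{RS91}.

\begin{lemma}
\label{lem:free}
\leavevmode
\begin{enumerate}
\item\label{item:free-link} Any two free sets of the same size, at most\/ $r+1$, are joined by a linkage.
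In particular, every free set of size at most\/ $r+1$ is well-linked.
\item\label{item:free-extend} If\/ $Y$ is free and\/ $2\size{Y}\leq r$, then there is a set\/ $Z$ such that\/ $\size{Z}=\size{Y}$, $\beta(Z)\cap Y=\emptyset$, and\/ $\beta(Z)\subseteq\beta(S)$ for every\/ $S$ tight for\/ $Y$.
Moreover, $Y\cup\{y\}$ is free for every\/ $y\in\beta(Z)$.
\item\label{item:free-subset} If\/ $2(n-1)\leq r$ and a set\/ $X$ meets\/ $\beta(S)$ whenever\/ $\size{S}<n$, then\/ $X$ has a free subset of size\/ $n$.
In particular, $W$ has a free, and thus well-linked, subset of size\/ $\lfloor r/2\rfloor+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
If two free sets have size $j\leq r+1$ and $\size{S}<j$, then both meet $\beta(S)$, so $S$ does not separate them.
Menger's theorem gives~\ref{item:free-link}.

For~\ref{item:free-extend}, note that $\emptyset$ is tight and that tight sets have size at most $\size{Y}$.
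Let $S$ and $S'$ be tight, and put $C=\beta(S)$, $C'=\beta(S')$, $S_1=N(C\cap C')$, and $S_2=N(C\cup C')$.
Both $S_1$ and $S_2$ lie in $S\cup S'$, which has size at most $r$.
Since $\beta(S\cup S')\subseteq C\cap C'$, we have $\beta(S_1)\subseteq C\cap C'$ and $\beta(S_2)=C\cup C'$.
By freeness and the submodularity of $\size{N(\cdot)}$,
\[\size{S}+\size{S'}=\size{Y\setminus C}+\size{Y\setminus C'}\leq\size{Y\setminus\beta(S_1)}+\size{Y\setminus\beta(S_2)}\leq\size{S_1}+\size{S_2}\leq\size{S}+\size{S'}.\]
Thus $S_1$ is tight.
It follows that some tight set $Z$ satisfies $\beta(Z)\subseteq\beta(S)$ for all tight $S$.
If $y\in Y\cap\beta(Z)$, then $Z\cup\{y\}$ is tight and $y\notin\beta(Z\cup\{y\})$, which is impossible.
So $\beta(Z)\cap Y=\emptyset$ and $\size{Z}=\size{Y}$.
Finally, if $Y\cup\{y\}$ is not free, then $y\notin\beta(S)$ for some tight $S$, and so $y\notin\beta(Z)$.

Statement~\ref{item:free-subset} follows by applying~\ref{item:free-extend} repeatedly, starting from the empty set.
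\end{proof}

\subsection{The Cut-Matching Game}

We use the following form of the game of Khandekar, Khot, Orecchia, and Vishnoi~\cite{KKOV07}.
It is played on a set $Y$ of $m\geq 2$ vertices of a graph, and it builds a multigraph on $Y$ that starts with no edges.
Suppose that $Y$ has a partition into $A$ and $B'$ with $m/4\leq\size{A}\leq\size{B'}$ that is crossed by fewer than $m/100$ edges of the multigraph.
We then play a round: we fix such a partition and a set $B\subseteq B'$ with $\size{B}=\size{A}$, we are given an arbitrary linkage from $A$ to $B$, and we add an edge between the ends of each of its paths.
When there is no such partition, the game stops.
The entropy argument below is theirs.

\begin{lemma}
\label{lem:game}
The game stops after\/ $L=O(\log m)$ rounds.
If a graph\/ $U$ contains\/ $Y$ and all the linkages, and\/ $\size{S}<m/(100L)$, then some component of\/ $U-S$ contains more than\/ $3m/4$ vertices of\/ $Y$.
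\end{lemma}

\begin{proof}
Give each $y\in Y$ a probability distribution $\mu_y$ on $Y$, initially concentrated on $y$.
When an edge $ab$ is added, replace both $\mu_a$ and $\mu_b$ by their average.
By concavity, this does not decrease the sum of the entropies, which is always at most $m\log m$.

Consider a round with partition $A,B'$.
Each earlier edge across the partition has changed $\sum_{a\in A}\mu_a(B')$ by at most $1/2$, and the other edges have not changed it.
So this sum is less than $m/200$, and the same holds for $\sum_{b\in B'}\mu_b(A)$.
Hence at least $m/4-2\cdot m/20$ of the new edges $ab$ satisfy $\mu_a(A)>0.9$ and $\mu_b(A)<0.1$.
By Pinsker's inequality, each of them increases the sum of the entropies by at least an absolute constant.
This bounds the number of rounds.

If no component of $U-S$ contains more than $3m/4$ vertices of $Y$, then $Y$ splits into two parts of size at least $m/4$ that are separated by $S$.
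The path of every edge across this partition meets $S$, so there are at most $L\size{S}<m/100$ such edges, and the game would not have stopped.
\end{proof}

\subsection{Path Decompositions from Cheapest Linkages}
\label{subsec:cheapest}

Assign a cost $\gamma(u,v)\in\{0,1\}$ to every ordered pair of adjacent vertices of a graph $G$.
A linkage is \emph{cheapest} if the total cost of the pairs it traverses is minimum among all linkages between the same two sets.

\begin{lemma}
\label{lem:potential}
For every cheapest linkage\/ $\calP$, there are integers\/ $\pi^-(v)\leq\pi^+(v)$, $v\in V(G)$, such that
\begin{enumerate}
\item $\pi^-(v)\leq\pi^+(u)+\gamma(u,v)$ for all adjacent\/ $u,v$, with equality if\/ $\calP$ traverses\/ $(u,v)$;
\item $\pi^-(v)=\pi^+(v)$ if\/ $v$ does not lie on\/ $\calP$.
\end{enumerate}
\end{lemma}

\begin{proof}
Replace each vertex $v$ by an arc $v^-v^+$ of capacity $1$ and cost $0$, and each ordered pair $(u,v)$ of adjacent vertices by an arc $u^+v^-$ of infinite capacity and cost $\gamma(u,v)$.
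Put a unit supply at $a^-$ for each first vertex $a$ of a path of $\calP$, and a unit demand at $b^+$ for each last vertex $b$.
Then $\calP$ is a minimum-cost flow.
By the optimality conditions for such flows~\cite[Chapter~9]{AMO93}, there is an integer potential $\pi$ whose increase along an arc is at most the cost if the arc is not saturated, and at least the cost if the arc carries flow.
If $v$ is not on $\calP$, then $\pi(v^+)\leq\pi(v^-)$, and lowering $\pi(v^-)$ to $\pi(v^+)$ preserves these conditions.
Now let $\pi^\pm(v)=\pi(v^\pm)$.
\end{proof}

Fix a cheapest linkage with $\nu$ paths and numbers $\pi^\pm$ as above.
These numbers never decrease along a path of the linkage.
Call a vertex $u$ \emph{extended} if it has a neighbor $v$ with $\pi^-(v)=\pi^+(u)+1$; note that then $\gamma(u,v)=1$.
Let $I_u$ be the interval of integers from $\pi^-(u)$ to $\pi^+(u)$, together with $\pi^+(u)+1$ if $u$ is extended.
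Adjacent vertices have intersecting intervals.
The vertices whose intervals contain both $\ell$ and $\ell+1$ are those in
\[S_\ell=\{v\colon\pi^-(v)\leq\ell<\pi^+(v)\}\qquad\text{and}\qquad T_\ell=\{u\colon u\text{ is extended and }\pi^+(u)=\ell\}.\]
Every vertex of $S_\ell$ lies on the linkage, and each path contains at most one of them.
Thus $\size{S_\ell}\leq\nu$.

\begin{lemma}
\label{lem:sweep}
Let\/ $\Lambda$ be a set of integers, unbounded in both directions, such that\/ $\size{S_\ell\cup T_\ell}\leq k$ for all\/ $\ell\in\Lambda$.
Then there are consecutive elements\/ $\ell<\ell'$ of\/ $\Lambda$ such that the set\/ $R=\{v\colon I_v\subseteq[\ell+1,\ell']\}$ satisfies\/ $\size{N(R)}\leq 2k$ and\/ $s(R)\geq s(G)-2k$.
\end{lemma}

\begin{proof}
For consecutive $\ell<\ell'$ in $\Lambda$, the set $S_\ell\cup T_\ell\cup S_{\ell'}\cup T_{\ell'}$ consists of the vertices whose intervals meet $[\ell+1,\ell']$ without being contained in it.
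In particular, it contains the neighborhood of the corresponding set $R$.
These sets form a path decomposition of the subgraph induced on their union, and the remaining vertices are partitioned into the pairwise non-adjacent sets $R$.
Apply Lemma~\ref{lem:combine}.
\end{proof}

\section{Proof of Theorem \ref{thm1}}

Let $h_w(G)$ be the largest $h$ such that $G$ contains a $(w,h)$-tree, or $0$ if it contains none.
We prove the following bound, which accounts for each scale separately.

\begin{theorem}
\label{thm:sum}
There is a constant\/ $c$ such that every graph\/ $G$ satisfies
\[\pw(G)\leq 1+\sum_{w\in\{1,2,4,\ldots\}}\lambda_w\,h_w(G),\qquad\text{where }\lambda_w=c\,w\log^4(2w).\]
\end{theorem}

If $\tw(G)<t$, then only the $O(\log t)$ terms with $w<2t$ can be non-zero, by Lemma~\ref{lem:lower}~\ref{item:lower-core}.
Hence Theorem~\ref{thm1} follows.

\subsection{Hierarchies}

Let $G$ be a connected graph, and let $q,b\geq 1$.
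A \emph{$(q,b)$-hierarchy} of $G$ is a rooted tree of non-empty vertex sets, called \emph{pieces}, with root $V(G)$ and the following properties.
A piece $K$ with $s(K)<q$ has no children.
A piece $K$ with $s(K)\geq q$ has a non-empty subset $A_K$ with $\size{A_K\cup N(K)}\leq b$, and its children are the components of $G[K\setminus A_K]$.

Every piece is connected and has at most $b$ neighbors.
Any two pieces are nested, or disjoint and non-adjacent.
For $q=1$, the sets $A_K\cup N(K)$ form a tree decomposition of $G$, much like the normalized ones of~\cite{GJNW23}.
For larger $q$, we stop decomposing as soon as the pathwidth is small.
The following dichotomy adapts the classical approximation of treewidth~\cite{RS95}.

\begin{lemma}
\label{lem:dichotomy}
Let\/ $q,r\geq 1$ be integers.
Every connected graph has a\/ $(q,3r+1)$-hierarchy or an\/ $r$-linked set such that\/ $s(\beta(S))\geq q$ whenever\/ $\size{S}\leq r$.
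\end{lemma}

\begin{proof}
Suppose that the second outcome fails.
We build the hierarchy from the root down, maintaining $\size{N(K)}\leq 2r$ for every piece $K$ with $s(K)\geq q$.
Consider such a piece.
If $\size{K\cup N(K)}\leq 2r+1$, let $A_K=K$.
Otherwise, choose $W$ with $N(K)\subsetneq W\subseteq K\cup N(K)$ and $\size{W}=2r+1$.
There is a set $S$ of size at most $r$ such that every component $C$ of $G-S$ with $s(C)\geq q$ has at most $r$ vertices of $W$.
Let $A_K=(W\cup S)\cap K$.
Then $\size{A_K\cup N(K)}\leq 3r+1$.
A child $K'$ with $s(K')\geq q$ lies in such a component $C$, and $N(K')\subseteq S\cup(W\cap C)$, so $\size{N(K')}\leq 2r$.
\end{proof}

For the next three lemmas, fix a $(q,b)$-hierarchy of a connected graph $G$.
The first one says that avoiding $m$ given vertices costs only about $b\log m$ in pathwidth.

\begin{lemma}
\label{lem:avoid}
Let\/ $K$ be a piece, let\/ $R\subseteq K$, and let\/ $M$ be a set of at most\/ $m$ vertices, where\/ $m\geq 1$.
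If\/ $s(R)\geq q+b\log(2m)$, then there is a piece\/ $H\subseteq K\setminus M$ with\/ $s(H\cap R)\geq s(R)-b\log(2m)$.
\end{lemma}

\begin{proof}
We use induction on $\size{K}$.
Let $K_0=K$.
As long as $K_i$ has a child that contains more than $m/2$ vertices of $M$ and has $s$-value at least $q$, let $K_{i+1}$ be that child.
The sets $R\cap(A_{K_i}\cup N(K_i))$ form a path decomposition of the subgraph induced on their union.
The rest of $R$ lies in the children of the pieces $K_i$ that are not on this path, and the neighbors in $R$ of each such child lie in one of these bags.
By Lemma~\ref{lem:combine}, one of these children $K'$ satisfies
\[s(K'\cap R)\geq s(R)-b\geq q+b\log m.\]
As $s(K')\geq q$ and $K'$ is not on the path, $K'$ contains at most $m/2$ vertices of $M$.
If it contains none, let $H=K'$.
Otherwise $m\geq 2$, and we apply induction to $K'$, $K'\cap R$, $K'\cap M$, and $m/2$.
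\end{proof}

\subsection{Rerouting}

\begin{lemma}
\label{lem:halve}
Let\/ $d=b(15+\log b)$, and let\/ $K$ be a piece with\/ $s(K)\geq q+d$.
Suppose that\/ $G[K]$ has a linkage from\/ $A$ to\/ $B$ with\/ $\nu$ paths, where\/ $1\leq\nu\leq b$.
Then there are a piece\/ $H\subseteq K\setminus(A\cup B)$ with\/ $s(H)\geq s(K)-d$ and a linkage from\/ $A$ to\/ $B$ in\/ $G[K]$ with at most\/ $\nu/2$ segments in\/ $H$.
\end{lemma}

\begin{proof}
Call a piece a \emph{target} if it is minimal among the pieces $H\subseteq K\setminus(A\cup B)$ with $s(H)\geq s(K)-d$.
The targets are pairwise disjoint and non-adjacent.
We work in $G[K]$.
Let $\gamma(u,v)=1$ if $v$ lies in a target that does not contain $u$, and let $\gamma(u,v)=0$ otherwise.
Take a cheapest linkage from $A$ to $B$, and use the notation of Subsection~\ref{subsec:cheapest}.
Suppose for contradiction that this linkage has more than $\nu/2$ segments in every target.

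An extended vertex is a neighbor of a target, so it does not belong to any target.
For a target $H$, let $I_H=\bigcup_{v\in H}I_v$.
Since $H$ is connected, $I_H$ is an interval, and if it contains both $\ell$ and $\ell+1$, then $H$ meets $S_\ell$.

We claim that every interval $J$ of at most $\nu$ integers meets $I_H$ for at most $4\nu$ targets $H$.
If $I_H$ meets $J$ but is not contained in it, then $H$ meets one of the two sets $S_\ell$ at the ends of $J$.
This accounts for at most $2\nu$ targets.
Whenever the linkage enters a target through a pair $(u,v)$, we have $\pi^-(v)=\pi^+(u)+1$.
So the values $\pi^-(v)$ at such entries strictly increase along each path, and at most $\nu^2$ entries have their value in $J$.
Each target with $I_H\subseteq J$ receives more than $\nu/2$ of them, so there are at most $2\nu$ such targets.
This proves the claim.

Every vertex of $T_\ell$ is a neighbor of a target $H$ with $\ell+1\in I_H$.
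The sets $T_\ell$ are pairwise disjoint, and each target has at most $b$ neighbors.
By the claim, the sizes of $\nu$ consecutive sets $T_\ell$ sum to at most $4\nu b$.
Hence the set $\Lambda=\{\ell\colon\size{T_\ell}\leq 4b\}$ contains one of any $\nu$ consecutive integers.
Lemma~\ref{lem:sweep} with $k=5b$ gives a set $R\subseteq K$ with at most $10b$ neighbors in $K$ and with $s(R)\geq s(K)-10b$.
The intervals of its vertices lie in an interval of at most $\nu$ integers, so $R$ meets at most $4\nu$ targets.

Let $M$ consist of $A$, $B$, the neighbors of $R$ in $K$, and one vertex of each target meeting $R$.
Then $\size{M}\leq 16b$.
As $10b+b\log(32b)=d$, Lemma~\ref{lem:avoid} gives a piece $H\subseteq K\setminus M$ with $s(H\cap R)\geq s(K)-d$.
This piece is connected, meets $R$, and avoids the neighbors of $R$, so $H\subseteq R$.
It also avoids $A\cup B$, so it contains a target.
That target meets $R$ and therefore has a vertex in $M$, a contradiction.
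\end{proof}

\begin{lemma}
\label{lem:reroute}
Let\/ $D=b(15+\log b)\log(2b)$, and let\/ $K$ be a piece with\/ $s(K)\geq q+D$.
Let\/ $\calP$ be a linkage in\/ $G$ from\/ $A$ to\/ $B$, where\/ $K\cap(A\cup B)=\emptyset$.
Then there are a piece\/ $H\subseteq K$ with\/ $s(H)\geq s(K)-D$ and a linkage from\/ $A$ to\/ $B$ that avoids\/ $H$ and has all its vertices in\/ $V(\calP)\cup K$.
\end{lemma}

\begin{proof}
The linkage has at most $b$ segments in $K$.
If it has any, apply Lemma~\ref{lem:halve} to them and substitute.
This gives a smaller piece in which the new linkage has at most half as many segments.
Continue with that piece.
After at most $\log(2b)$ steps, no segment is left.
\end{proof}

\subsection{Finding One Level}

\begin{lemma}
\label{lem:level}
If the constant\/ $c$ in\/ $\lambda_w$ is large enough, then for every connected graph\/ $G$ with at least three vertices, there is a power of two\/ $w$ such that one of the following holds.
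\begin{enumalph}
\item\label{item:level-a} $G$ is a\/ $(w,1)$-tree and\/ $s(G)\leq\lambda_w$.
\item\label{item:level-b} $G$ has disjoint connected subgraphs\/ $K,H_1,\ldots,H_{4w+1}$ with\/ $s(H_i)\geq s(G)-\lambda_w$ for all\/ $i$.
Moreover, $K$ has distinct vertices\/ $x_1,\ldots,x_{4w+1}$, any\/ $2w+1$ of which are well-linked in\/ $K$, such that each\/ $x_i$ has a neighbor in\/ $H_i$.
\end{enumalph}
\end{lemma}

\begin{proof}
Let $a$ and $r_0$ be large integer constants; $c$ is chosen after them.
Define
\[q_r=s(G)-a\,r\log^3(2r)\qquad\text{for }r\in\{\tfrac12,1,2,4,\ldots\}.\]
Let $r\geq 1$ be the least power of two such that $q_r<1$ or $G$ has a $(q_r,3r+1)$-hierarchy.
If $r\geq 2$, then minimality and Lemma~\ref{lem:dichotomy} give an $(r/2)$-linked set $W$ such that
\begin{equation}
\label{eq:hard}
s(\beta(S))\geq q_{r/2}\qquad\text{whenever }\size{S}\leq r/2.
\end{equation}

Suppose first that $q_r<1$, that is, $s(G)\leq a\,r\log^3(2r)$.
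If $r<r_0$, then~\ref{item:level-a} holds with $w=1$, since any three vertices of a connected graph are well-linked.
Otherwise, $W$ has a well-linked subset of size $r/4+1$ by Lemma~\ref{lem:free}~\ref{item:free-subset}, and~\ref{item:level-a} holds with $w=r/8$.

Assume from now on that $q_r\geq 1$, and fix a $(q,b)$-hierarchy with $q=q_r$ and $b=3r+1$.
Below, we start from sets with $s$-value at least $q_{r/2}$ and pass to smaller and smaller pieces.
The total decrease of the $s$-value will be $O(r\log^3(2r))$, with an implicit constant independent of $a$ and $r_0$.
Since
\[q_{r/2}-q\geq\tfrac a2\,r\log^3(2r),\]
a large $a$ ensures that Lemmas~\ref{lem:avoid} and~\ref{lem:reroute} always apply and that all the pieces we obtain have $s$-value at least $q$.
Let $m=r/4$ if $r\geq r_0$, and let $m=5$ otherwise.

\smallskip\noindent\emph{Choosing disjoint pieces.}
Call a piece \emph{critical} if it is minimal among the pieces with $s$-value at least $q_{r/2}-b\log(4m)$.
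Distinct critical pieces are disjoint.
We choose distinct critical pieces $K_1,\ldots,K_m$ and vertices $y_i\in K_i$ so that, when $r\geq r_0$, the set $\{y_1,\ldots,y_m\}$ is free with respect to $W$.

Suppose that $Y=\{y_1,\ldots,y_{i-1}\}$ has been chosen.
If $r\geq r_0$, take $Z$ from Lemma~\ref{lem:free}~\ref{item:free-extend} and let $R=\beta(Z)$.
Otherwise, let $Z=\emptyset$ and $R=V(G)$.
In both cases $s(R)\geq q_{r/2}$, in the first by~\eqref{eq:hard}.
Lemma~\ref{lem:avoid} applied to the root with $M=Y\cup Z$ gives a piece $H$ that avoids $Y\cup Z$ and has $s(H\cap R)\geq q_{r/2}-b\log(4m)$.
Since $H$ is connected and avoids $Z$, it lies in $R$.
Let $K_i$ be a critical piece contained in $H$, and let $y_i$ be any vertex of it.
As $K_i$ avoids $Y$, it differs from $K_1,\ldots,K_{i-1}$, and as $y_i\in R$, freeness is preserved.

Let now $Y=\{y_1,\ldots,y_m\}$.
By Lemma~\ref{lem:avoid}, each $K_i$ contains a piece $H_i$ that avoids $y_i$ and has $s(H_i)\geq s(K_i)-b$.

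\smallskip\noindent\emph{Connecting the pieces.}
Given any linkage between two subsets of $Y$, we can apply Lemma~\ref{lem:reroute} to $H_1,\ldots,H_m$ in turn.
This replaces each $H_i$ by a piece contained in it, decreases each $s(H_i)$ by $O(b\log^2b)$, and yields a linkage between the same two sets that avoids all the new pieces.
Linkages obtained earlier still avoid them.

If $r<r_0$, we do this for four single paths, from $y_1$ to each of $y_2,\ldots,y_5$.
If $r\geq r_0$, then $Y$ is well-linked by Lemma~\ref{lem:free}~\ref{item:free-link}, and we play the cut-matching game on $Y$, answering each round with a rerouted linkage.
By Lemma~\ref{lem:game}, there are $L=O(\log r)$ rounds.
In both cases, the total decrease is $O(r\log^3(2r))$, as promised, and the final pieces satisfy
\[s(H_i)\geq q=s(G)-a\,r\log^3(2r).\]

Let $Q_i$ be a shortest path in $G[K_i]$ from $y_i$ to $N(H_i)$, and let $x_i$ be its last vertex.
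The paths $Q_i$ are pairwise disjoint.
Let $U$ be their union with all the linkages.
Then $U$ is disjoint from $H_1,\ldots,H_m$.

If $r<r_0$, then $U$ is connected, and~\ref{item:level-b} holds with $w=1$ and $K=U$.
Let $r\geq r_0$.
If $\size{S}<m/(100L)$, then some component of $U-S$ contains more than $3m/4$ of the vertices $y_i$, by Lemma~\ref{lem:game}.
Fewer than $m/100$ paths $Q_i$ meet $S$, so this component contains more than $m/2$ of the vertices $x_i$.
Thus $\{x_1,\ldots,x_m\}$ is $\Omega(r/\log r)$-linked in $U$.
By Lemma~\ref{lem:free}~\ref{item:free-subset}, it has a well-linked subset of size $4w+1$ for some power of two $w=\Omega(r/\log r)$.
Let $K$ be the component of $U$ containing this subset, and keep the corresponding pieces $H_i$.
Since $a\,r\log^3(2r)\leq\lambda_w$ for large $c$, outcome~\ref{item:level-b} holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sum}]
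Let $\Phi(G)=\sum_w\lambda_wh_w(G)$, which cannot increase when we pass to a subgraph.
It suffices to show that $s(G)\leq 2+\Phi(G)$ for connected $G$.
We use induction on the number of vertices, the case of at most two vertices being clear.
Apply Lemma~\ref{lem:level}.
In outcome~\ref{item:level-a}, we have $h_w(G)\geq 1$ and so $s(G)\leq\Phi(G)$.

In outcome~\ref{item:level-b}, order the subgraphs so that $h_w(H_1)\geq\cdots\geq h_w(H_{4w+1})$, and let $H=H_{2w+1}$ and $h=h_w(H)$.
We claim that $G$ contains a $(w,h+1)$-tree.
If $h=0$, then $K$ is one.
Otherwise, for each $i\leq 2w+1$, take a $(w,h)$-tree in $H_i$ and a shortest path from $x_i$ to it through $H_i$.
Add this path without its last vertex to $K$, and move the terminal $x_i$ to its new end.
The terminals remain well-linked, so we obtain a $(w,h+1)$-tree.

Hence $\Phi(G)\geq\Phi(H)+\lambda_w$.
By induction, $s(G)\leq s(H)+\lambda_w\leq 2+\Phi(H)+\lambda_w\leq 2+\Phi(G)$.
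\end{proof}

\section{Proof of Theorem \ref{thm2}}

We would like to replace every core by a member of $\calC$ of large treewidth.
However, such a subgraph might lie far from the terminals, behind a small separator.
The next lemma first thins the core out so that this cannot happen, and then attaches terminals to the subgraph without raising its degrees.
Using the cut-matching game for sparsification is familiar from~\cite{CC15}, and the second step is in the spirit of the rooted grid minors of Marx, Seymour, and Wollan~\cite{MSW17}.

\begin{lemma}
\label{lem:root}
There is a constant\/ $c$ with the following property.
Let\/ $X$ be a well-linked set of size\/ $m\geq 2$ in a graph\/ $K$.
Then\/ $K$ has a subgraph\/ $U$ with\/ $\tw(U)\geq m/(c\log m)-1$ such that for every subcubic subgraph\/ $F$ of\/ $U$ and every positive integer\/ $n\leq\tw(F)/(c\log m)$, there is a connected subcubic subgraph\/ $J$ of\/ $U$ with the following properties:
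\begin{enumerate}
\item every\/ $2$-connected subgraph of\/ $J$ is contained in\/ $F$;
\item some set of at least\/ $n/8$ vertices of\/ $X$, all of degree\/ $1$ in\/ $J$, is well-linked in\/ $J$.
\end{enumerate}
\end{lemma}

\begin{proof}
Play the cut-matching game on $X$.
Let $U_0$ be the edgeless graph on $V(K)$.
In round $i$, answer with a linkage $\calP_i$ that has as few edges outside $U_{i-1}$ as possible, and let $U_i=U_{i-1}\cup\calP_i$.
The game lasts $L=O(\log m)$ rounds.
Let $U=U_L$.
By Lemma~\ref{lem:game}, $X$ is $(\lceil m/(100L)\rceil-1)$-linked in $U$, which gives the bound on $\tw(U)$.

\smallskip\noindent\emph{Small separators hide only small pathwidth.}
We claim that if $C\subseteq V(U)\setminus X$ has at most $n$ neighbors in $U$, then
\begin{equation}
\label{eq:thin}
s(U[C])\leq 1+4nL.
\end{equation}
It suffices to show that $s(U_i[C])\leq s(U_{i-1}[C])+4n$ for each $i$.
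In $U_i[C]$, give cost $1$ to both orientations of every edge that is not in $U_{i-1}$, and cost $0$ to all other pairs.
By substitution and the choice of $\calP_i$, the at most $n$ segments of $\calP_i$ in $C$ form a cheapest linkage.
They traverse every edge of cost $1$.

Use the notation of Subsection~\ref{subsec:cheapest}.
If $u\in T_\ell$, then $u$ has a neighbor $v$ with $\pi^-(v)=\ell+1$, and the edge $uv$ has cost $1$.
The linkage must traverse it from $u$ to $v$, because the numbers $\pi^\pm$ never decrease along its paths.
Each path passes from $\ell$ to $\ell+1$ at most once, so $\size{T_\ell}\leq n$.
Lemma~\ref{lem:sweep} with $\Lambda=\mathbb{Z}$ and $k=2n$ gives a set $R$ with $s(U_i[R])\geq s(U_i[C])-4n$ on which $\pi^-$ and $\pi^+$ take one common value.
No edge of cost $1$ has both ends in $R$, so $U_i[R]=U_{i-1}[R]$.
This proves~\eqref{eq:thin}.

\smallskip\noindent\emph{Finding free terminals.}
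Let $F$ and $n$ be given, and let $r=\lfloor(\tw(F)-1)/3\rfloor$.
For large $c$, we have $r\geq 4n$ and $r-n\geq 1+4nL$.
A component of $F$ of maximum treewidth has no $(1,3r+1)$-hierarchy, so by Lemma~\ref{lem:dichotomy}, $F$ has an $r$-linked set $W$.
This set is $r$-linked in every supergraph of $F$, and all components $\beta(\cdot)$ and free sets below refer to it.

Let $\size{S}<n$, and consider $C=\beta(S)$ in $U$.
The connected subsets $\beta(S\cup S')$ of $C$ with $\size{S'}\leq r-n$ pairwise intersect, so every path decomposition of $U[C]$ has a bag that meets them all.
This bag has more than $r-n$ vertices.
By~\eqref{eq:thin}, $C$ meets $X$.
Lemma~\ref{lem:free}~\ref{item:free-subset} now shows that $X$ has a subset of size $n$ that is free in $U$.

Let $U'$ be an edge-minimal spanning subgraph of $U$ that contains $F$ and in which $X$ still has a free subset $X_0$ of size $n$.
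From now on, we work in $U'$.
Apply Lemma~\ref{lem:free}~\ref{item:free-extend} to $X_0$ to get a set $Z$ of size $n$, and let $C=\beta(Z)$.
Recall that $C\cap X_0=\emptyset$.

We claim that every edge of $U'$ with an end in $C$ belongs to $F$.
Let $e$ be an edge of $U'$ outside $F$, and write $\beta'$ for the function $\beta$ in $U'-e$.
By minimality, $\size{X_0\setminus\beta'(S)}>\size{S}$ for some set $S$, necessarily of size less than $n$.
As $X_0$ is free in $U'$, we have $\beta(S)\neq\beta'(S)$.
So $e=uv$, where $v\in\beta'(S)$ and $u\notin\beta'(S)$.
Then $\beta(S\cup\{v\})\subseteq\beta'(S)\setminus\{v\}$, and hence $S\cup\{v\}$ is tight for $X_0$.
Therefore $C\subseteq\beta(S\cup\{v\})$, and $C$ contains neither $u$ nor $v$.

\smallskip\noindent\emph{Constructing $J$.}
The set $W\setminus Z$ is $(r-n)$-linked in $U'-Z$, with components $\beta(Z\cup S)$.
By Lemma~\ref{lem:free}~\ref{item:free-subset}, there is a set $Y\subseteq C$ of size $n$ such that
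\begin{equation}
\label{eq:Y}
\size{Y\setminus\beta(Z\cup S)}\leq\size{S}\qquad\text{whenever }\size{S}\leq r-n.
\end{equation}
In particular, $Y$ is free in $U'$, so there is a linkage $\calQ$ from $X_0$ to $Y$.
All its $n$ paths meet $Z$, and $\size{Z}=n$.
So each path meets $Z$ exactly once, avoids $C$ before that, and stays in $C$ after that.

Let $J=U'[C]\cup\calQ$.
This graph consists of $U'[C]$ and pendant paths ending in $X_0$.
It is connected, and the vertices of $X_0$ have degree $1$ in it.
By the last claim, it is subcubic and its $2$-connected subgraphs lie in $F$.

Finally, let $\size{S}<n/4$.
The set $\beta(Z\cup S)\subseteq C$ is connected in $J-S$.
By~\eqref{eq:Y}, all but at most $2\size{S}<n/2$ paths of $\calQ$ avoid $S$ and end in this set.
Thus $X_0$ is $(\lceil n/4\rceil-1)$-linked in $J$, and by Lemma~\ref{lem:free}~\ref{item:free-subset}, it has a subset of size at least $n/8$ that is well-linked in $J$.
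\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
By Theorem~\ref{thm1}, $G$ contains a $(w,h)$-tree with $wh=\Omega(p/\log^5t)$, and $w<2t$.
Let $c_1$ be a large constant.
If $w<c_1\alpha\log^2t$, then $h=\Omega(p/(\alpha\log^7t))$.
In that case, let $H$ be a subdivision of a complete binary tree of height $h-1$, or a single edge if $h=1$.
Its pathwidth is $\Omega(h)$, because a complete binary tree of height $j$ has pathwidth $\lceil j/2\rceil$~\cite{Scheffler89}.

Assume now that $w\geq c_1\alpha\log^2t$.
Call a subgraph of $G$ \emph{admissible} if it is connected and subcubic and each of its $2$-connected subgraphs is contained in a member of $\calC$.
Apply Lemma~\ref{lem:root} to a $(w,1)$-tree in $G$ and its terminals, taking for $F$ a member of $\calC$ in $U$ of treewidth at least $\tw(U)/\alpha$.
It follows that there is an integer $g\geq 2$ with $g=\Omega(w/(\alpha\log^2t))$ such that every $(w,1)$-tree in $G$ has an admissible subgraph $J$ in which $2g+1$ of the terminals have degree $1$ and are well-linked.

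We show by induction on $j$ that every $(w,j)$-tree in $G$ has an admissible subgraph of pathwidth at least $j(g-1)+1$.
For $j=1$, this is $J$, by Lemma~\ref{lem:lower}~\ref{item:lower-core}.
Let $j\geq 2$, and take $J$ in the core, with terminals $x_1,\ldots,x_{2g+1}$.
By induction, the branch at $x_i$ has an admissible subgraph $T_i$ of pathwidth at least $(j-1)(g-1)+1$.
Let $P_i$ be a shortest path from $x_i$ to $T_i$ through this branch, and let $y_i$ be its last vertex.
Some component $T'_i$ of $T_i-y_i$ has pathwidth at least $(j-1)(g-1)$.
Take the union of $J$, the paths $P_i$, the graphs $T'_i$, and one edge of $T_i$ from $y_i$ to $T'_i$ for each $i$.
This graph is connected and subcubic, and all its edges outside $J$ and the graphs $T'_i$ are bridges, so it is admissible.
By Lemma~\ref{lem:lower}~\ref{item:lower-step}, its pathwidth is at least $(j-1)(g-1)+g=j(g-1)+1$.

For $j=h$, we get an admissible subgraph of pathwidth at least $hg/2=\Omega(p/(\alpha\log^7t))$.
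\end{proof}

\section{Tightness}
\label{sec:tight}

The loss in Theorem~\ref{thm1} cannot be reduced below a single logarithm.

\begin{theorem}
\label{thm:tight}
For every\/ $t\geq 2$, there are graphs with treewidth\/ $t$ and arbitrarily large pathwidth\/ $p$ in which every\/ $(w,h)$-tree satisfies\/ $wh=O(p/\log t)$.
\end{theorem}

\begin{proof}
We use the graphs of \cite[Section~5]{GJNW23}.
Take a complete ternary tree of height $j\geq\log t$, replace its nodes by cliques of size $t$, and replace its edges by perfect matchings.
It is proved there that the resulting graph has treewidth $t$ and pathwidth $p\geq t(j+1)-1$.
It has fewer than $3^{j+1}t\leq 6^{j+1}$ vertices.
A $(w,h)$-tree has at least $(2w+1)^h$ vertices, so any that occurs in this graph has $h\leq 3(j+1)/\log(2w+1)$.
Moreover, $w<2(t+1)$ by Lemma~\ref{lem:lower}~\ref{item:lower-core}.
Since $w/\log(2w+1)$ increases with $w$, we get $wh=O(t(j+1)/\log t)=O(p/\log t)$.
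\end{proof}

In Corollary~\ref{cor}, the degree bound cannot be lowered, because graphs of maximum degree $2$ have pathwidth at most $2$.
Planarity cannot be required in general with only a polylogarithmic loss, because planar subgraphs of the complete graph $K_n$ have pathwidth $O(\sqrt n)$.

\section{Open Problems}

Theorems~\ref{thm1} and~\ref{thm:tight} leave the correct power of $\log t$ between $1$ and $5$.
The lower bound comes from the fact that branches are attached by single edges, so that using a connection of order $t$ takes about $\log t$ levels of branching.
We expect this to be the only real loss.

\begin{conjecture}
Every graph with treewidth less than\/ $t$ and pathwidth\/ $p\geq 2$ contains a\/ $(w,h)$-tree with\/ $wh=\Omega(p/\log t)$.
\end{conjecture}

Our proof refers to the exact pathwidth of the pieces, and it builds a new hierarchy at every step of the induction.
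We leave open whether the subgraphs in Theorem~\ref{thm1} and Corollary~\ref{cor} can be found in polynomial time.

\end{document}
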